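\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Conj}{\mathfrak{C}}
\newcommand{\cc}{^{\mathfrak{c}}}
\newcommand{\ccc}{^{\mathfrak{cc}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{An Equation for the Conjugation Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sturm's theorem that the \emph{conjugation map}
$\Conj:\cP(M)\to\cP(M)$, on which the entropic measure in higher dimensions is
based, is a continuous involution. We show that $\nu=\Conj(\mu)$ if and only if
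$$d_W^2\Big(\frac{m+\mu}2,\frac{m+\nu}2\Big)
=\frac12\,d_W^2(m,\mu)+\frac12\,d_W^2(m,\nu),$$
where $m$ is the reference measure and $d_W$ the $L^2$-Wasserstein distance.
This equation is symmetric in $\mu$ and $\nu$ and is preserved under weak
limits, and the theorem follows. No convergence of potentials, gradients or
transport maps has to be established.
\end{abstract}

\maketitle

\section{Introduction}

The entropic measure $\mathbb{P}^\beta$ was introduced by von Renesse and Sturm
\cite{RS09} as the equilibrium of a diffusion on the Wasserstein space over an
interval or a circle. Sturm \cite{St09} extended it to compact subsets $M$ of
Riemannian manifolds of any dimension. His construction starts from the theorem
of Brenier \cite{Br87} and McCann \cite{Mc01}, which represents each probability
measure as an image $\exp(\nabla\varphi)_*m$ of a fixed reference measure $m$.
Replacing the potential $\varphi$ by its generalized Legendre transform
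$\varphi\cc$ gives the \emph{conjugation map}
$$\Conj:\ \exp(\nabla\varphi)_*m\ \longmapsto\ \exp(\nabla\varphi\cc)_*m,$$
and $\mathbb{P}^\beta$ is the image of the Dirichlet--Ferguson process under
$\Conj$. The main theorem \cite[Theorem 3.6]{St09} states that the involution
$\Conj$ is continuous for the weak topology.

The proof in \cite{St09} moves the question from measures to transport maps and
from there to potentials in the Sobolev space $H^1$, using the stability theorem
for optimal maps. It then requires that $\varphi\mapsto\varphi\cc$ be continuous
in $H^1$. The original argument for this last step was incomplete, as Murugan
observed. Sturm completed it in \cite[Section 2.2]{St24} by means of Hessian
bounds, local convexification and a decomposition into geodesics.

A shorter proof can be assembled from the stability theory of Kantorovich
potentials in the uniform norm, see \cite[Theorem 1.52]{Sa15}. Given
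$\mu_n\to\mu$, one normalizes the potentials, extracts a uniformly convergent
subsequence, identifies its limit, checks that the conjugates converge, and
passes to the limit once more in the conjugate measures. Like the first proof,
this one follows the potential as the measure varies.

\medskip

Our observation is that the potential can be eliminated before any limit is
taken. To see the idea, let $m$ be Lebesgue measure on $M=[0,1]$ and let
$\Gamma$ be the graph of the inverse distribution function of $\mu$, completed
to a monotone curve from $(0,0)$ to $(1,1)$. Lifting $m$ to $\Gamma$ from the
horizontal axis gives the optimal coupling of $m$ and $\mu$. Lifting it from the
vertical axis gives the optimal coupling of $\nu=\Conj(\mu)$ and $m$. The
average of the two couplings still lives on $\Gamma$, so it is optimal too:
\begin{equation}\label{main}
d_W^2\Big(\frac{m+\mu}2,\frac{m+\nu}2\Big)
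=\frac12\,d_W^2(m,\mu)+\frac12\,d_W^2(m,\nu).
\end{equation}
We prove that in every dimension $\Conj(\mu)$ is the one and only solution $\nu$
of \eqref{main}. Thus the graph of $\Conj$ is a closed symmetric subset of a
compact space, which is the theorem. All the limit arguments for potentials are
replaced by a single algebraic identity, \eqref{identity} below.

\medskip

Section 2 contains only what is needed to define $\Conj$. This material is
classical \cite{Br87,Mc01}; we derive it from Kantorovich duality, so that no
result of \cite{St09,St24} is used. The proof of the theorem is Section 3. The
inequality `$\le$' in \eqref{main} is the familiar convexity of the transport
cost \cite[Theorem 4.8]{Vi09}, and reading off a case of equality from a common
dual optimizer is standard convex analysis. What appears to be new is to apply
this to the two pairs $(m,\mu)$ and $(\nu,m)$, and so to obtain an equation for
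$\Conj$. Sections 4 and 5 are not needed for the theorem. They recover, in a few
lines, Sturm's results on the support of conjugate measures.

\section{Convex Functions and Transport Maps}

We keep the assumptions of \cite{St09}. The set $M$ is compact in a complete
Riemannian manifold $(\hat M,d)$. The probability measure $m$ has support $M$,
is absolutely continuous with respect to the volume, and satisfies a Poincar\'e
inequality: for some $c>0$,
\begin{equation}\label{poincare}
c\int_M\Big(u-\int_M u\,dm\Big)^2dm\le\int_M|\nabla u|^2\,dm .
\end{equation}
We need \eqref{poincare} only for restrictions of locally Lipschitz functions on
$\hat M$. The set of Borel probability measures on $M$ is denoted by
$\cP=\cP(M)$, and $d_W^2(\rho,\sigma)$ is the infimum of $\int d^2\,d\pi$ over
all couplings $\pi$ of $\rho,\sigma\in\cP$.

\begin{definition}
The \emph{conjugate} of a function $\psi:M\to\R$, bounded from below, is
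$$\psi\cc(x)=-\inf_{y\in M}\Big[\frac12d^2(x,y)+\psi(y)\Big],\qquad x\in M.$$
Functions of this form are called \emph{$d^2/2$-convex}. They form the set $\K$.
\end{definition}

Conjugation reverses order and satisfies $\psi\ccc\le\psi$. For $\varphi=\psi\cc$
this gives both $\varphi\ccc\ge\varphi$ and $\varphi\ccc\le\varphi$. Hence every
$\varphi\in\K$ satisfies $\varphi\ccc=\varphi$, that is,
$$\varphi(x)=-\inf_{y\in M}\Big[\frac12d^2(x,y)+\varphi\cc(y)\Big].$$
We use this formula to extend $\varphi$ to $\hat M$. The functions
$d^2(\cdot,y)$, $y\in M$, are uniformly Lipschitz on bounded sets. So $\varphi$
is locally Lipschitz, and by Rademacher's theorem
$$g_\varphi(x):=\exp_x(\nabla\varphi(x))$$
is defined for $m$-a.e.\ $x$. (Any other locally Lipschitz extension has the same
gradient a.e.\ on $M$.) The continuous function
$$\ell_\varphi(x,y):=\frac12d^2(x,y)+\varphi(x)+\varphi\cc(y)$$
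is nonnegative on $\hat M\times M$, and $\ell_\varphi(x,\cdot)$ has a zero for
each $x$ because $M$ is compact. For $\rho,\sigma\in\cP$ define the
\emph{duality gap}
\begin{equation}\label{gap}
G_\varphi(\rho,\sigma):=\frac12d_W^2(\rho,\sigma)+\int\varphi\,d\rho
+\int\varphi\cc\,d\sigma\ =\ \inf_\pi\int\ell_\varphi\,d\pi\ \ge\ 0,
\end{equation}
where $\pi$ runs through the couplings of $\rho$ and $\sigma$.

From the theory of optimal transport we quote two facts. Both hold on every
compact metric space, see \cite[Theorems 4.1, 5.10 and 6.9]{Vi09}.
\begin{itemize}
\item[(A)] The infimum defining $d_W$ is attained, and $d_W$ metrizes the weak
topology of $\cP$, which is compact.
\item[(B)] \emph{Kantorovich duality.} For all $\rho,\sigma\in\cP$ there is
$\varphi\in\K$ with $G_\varphi(\rho,\sigma)=0$.
\end{itemize}
The next two statements are the Brenier--McCann theorem with its usual proof.

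\begin{lemma}\label{contact}
Let $\varphi\in\K$ be differentiable at $x\in M$ and let $\ell_\varphi(x,y)=0$.
Then $\nabla\varphi(x)=\dot\gamma(0)$ for every minimizing geodesic
$\gamma:[0,1]\to\hat M$ from $x$ to $y$. In particular, $g_\varphi(x)$ lies in
$M$ and is the only zero of $\ell_\varphi(x,\cdot)$.
\end{lemma}

\begin{proof}
Given $v\in T_x\hat M$, take a smooth variation $\gamma_s$ of $\gamma=\gamma_0$
with $\gamma_s(0)=\exp_x(sv)$ and $\gamma_s(1)=y$. Then
$$\frac12\int_0^1|\dot\gamma_s|^2\,dt+\varphi(\gamma_s(0))+\varphi\cc(y)
\ \ge\ \ell_\varphi(\gamma_s(0),y)\ \ge\ 0,$$
with equality at $s=0$. So the derivative of the left hand side vanishes at
$s=0$. By the first variation formula, this derivative is
$\langle\nabla\varphi(x)-\dot\gamma(0),v\rangle$.
\end{proof}

We call $\varphi\in\K$ a \emph{potential} of $\mu\in\cP$ if $(g_\varphi)_*m=\mu$.

\begin{proposition}\label{potential}
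Let $\mu\in\cP$.
\begin{enumerate}
\item A function $\varphi\in\K$ is a potential of $\mu$ if and only if
$G_\varphi(m,\mu)=0$.
\item A potential of $\mu$ exists and is unique on $M$ up to an additive constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an optimal coupling $\pi$ of $m$ and $\mu$, so that
$G_\varphi(m,\mu)=\int\ell_\varphi\,d\pi$ for all $\varphi\in\K$.

(i) If this integral vanishes, Lemma \ref{contact} gives $y=g_\varphi(x)$ for
$\pi$-a.e.\ $(x,y)$, and thus $\mu=(g_\varphi)_*m$. Conversely, if
$\mu=(g_\varphi)_*m$, then $(\mathrm{Id},g_\varphi)_*m$ is a coupling of $m$ and
$\mu$ concentrated on $\{\ell_\varphi=0\}$, so the infimum in \eqref{gap} is zero.

(ii) Existence follows from (i) and (B). If $\varphi$ and $\psi$ are two
potentials, then $\ell_\varphi=\ell_\psi=0$ holds $\pi$-a.e. Applying Lemma
\ref{contact} to both functions with the same geodesic, we get
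$\nabla\varphi=\nabla\psi$ $m$-a.e. By \eqref{poincare}, $\varphi-\psi$ is
$m$-a.e.\ constant. Being continuous, it is constant on the support $M$ of $m$.
\end{proof}

\section{The Conjugation Map}

Adding a constant to $\varphi$ subtracts the same constant from $\varphi\cc$. By
Proposition \ref{potential}(ii), the following definition from \cite{St09}
therefore makes sense.

\begin{definition}
The \emph{conjugate measure} of $\mu\in\cP$ is
$\Conj(\mu)=\mu\cc:=(g_{\varphi\cc})_*m$, where $\varphi$ is a potential of $\mu$.
\end{definition}

For $\mu,\nu\in\cP$ put
$$\Delta(\mu,\nu):=\frac12\,d_W^2(m,\mu)+\frac12\,d_W^2(m,\nu)
-d_W^2\Big(\frac{m+\mu}2,\frac{m+\nu}2\Big).$$

\begin{proposition}\label{equation}
For all $\mu,\nu\in\cP$,
$$\nu=\mu\cc\quad\Longleftrightarrow\quad\Delta(\mu,\nu)=0.$$
\end{proposition}

\begin{proof}
For every $\varphi\in\K$,
\begin{equation}\label{identity}
G_\varphi(m,\mu)+G_{\varphi\cc}(m,\nu)
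=\Delta(\mu,\nu)+2\,G_\varphi\Big(\frac{m+\nu}2,\frac{m+\mu}2\Big).
\end{equation}
Indeed, the distance terms agree by the definition of $\Delta$, and since
$\varphi\ccc=\varphi$, the integrals on either side add up to
$\int\varphi\,d(m+\nu)+\int\varphi\cc\,d(m+\mu)$. The last term of
\eqref{identity} is nonnegative, and by (B) it vanishes for some $\varphi$. Hence
$$\Delta(\mu,\nu)=\min_{\varphi\in\K}
\big[G_\varphi(m,\mu)+G_{\varphi\cc}(m,\nu)\big],$$
and the minimum is attained. Both summands are nonnegative, so
$\Delta(\mu,\nu)=0$ if and only if both vanish for some $\varphi$. By Proposition
\ref{potential}(i) this says that $\varphi$ is a potential of $\mu$ and
$\varphi\cc$ is a potential of $\nu$, that is, $\nu=\mu\cc$.
\end{proof}

\begin{theorem}\label{theorem}
The map $\Conj:\cP\to\cP$ is an involution, and it is continuous for the weak
topology.
\end{theorem}

\begin{proof}
Since $\Delta$ is symmetric, Proposition \ref{equation} gives $\mu\ccc=\mu$. By
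(A), $\Delta$ is continuous on $\cP\times\cP$. If $\mu_n\to\mu$, then
$\Delta(\mu_n,\mu_n\cc)=0$ for all $n$, so each limit point $\nu$ of $(\mu_n\cc)$
satisfies $\Delta(\mu,\nu)=0$ and hence equals $\mu\cc$. As $\cP$ is compact,
$\mu_n\cc\to\mu\cc$.
\end{proof}

\begin{remark}
The function $\Delta$ is jointly continuous in $(m,\mu,\nu)$. So the same proof
shows that conjugation also depends continuously on the reference measure: if
$m_n\to m$ and $\mu_n\to\mu$ weakly, and $m_n$, $m$ satisfy the assumptions of
Section 2, then
$$\Conj_{m_n}(\mu_n)\to\Conj_m(\mu).$$
No uniform bound on the densities or on the Poincar\'e constants is required.
\end{remark}

\section{Example: Convex Subsets of $\R^n$}

Let $M\subset\hat M=\R^n$ be compact and convex. In \cite[Lemma 4.1]{St09} it is
shown, by displacement interpolation and the continuity of $\Conj$, that each atom
of $\mu$ produces a hole in the support of $\mu\cc$. This can also be read off
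from Lemma \ref{contact}. Let $\varphi$ be a potential of $\mu$, and for $z\in M$
let $U_z$ be the interior in $\R^n$ of
$$C_z:=\{x\in M:\ \ell_\varphi(x,z)=0\}.$$

\begin{proposition}\label{holes}
The sets $U_z$ are convex and pairwise disjoint, $g_\varphi\equiv z$ on $U_z$, and
$$m(U_z)=\mu(\{z\}),\qquad\mu\cc(U_z)=0.$$
\end{proposition}

\begin{proof}
The nonnegative function $\ell_\varphi(\cdot,z)$ is a supremum of affine
functions. So $C_z$ is convex and its boundary is a null set. By Lemma
\ref{contact}, $C_z$ coincides with $\{g_\varphi=z\}$ up to a null set. Thus
$m(U_z)=\mu(\{z\})$.

On $U_z$ the function $\varphi=-\frac12|\cdot-z|^2-\varphi\cc(z)$ is smooth. Hence
for each $x\in U_z$ the only zero of $\ell_\varphi(x,\cdot)$ is $g_\varphi(x)=z$.
In particular, the sets $U_z$ are disjoint. Finally, Lemma \ref{contact} for
$\varphi\cc$ gives $\ell_\varphi(g_{\varphi\cc}(y),y)=0$ for $m$-a.e.\ $y$. For
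such $y$, the inclusion $g_{\varphi\cc}(y)\in U_z$ forces $y=z$. Therefore
$\mu\cc(U_z)\le m(\{z\})=0$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.3]{St09}}]\label{support}
The conjugate of a discrete measure is supported by a compact $m$-null set. The
conjugate of a measure with support $M$ has no atoms.
\end{corollary}

\begin{proof}
If $\mu$ is discrete, the union of the sets $U_z$ over its atoms is open, has
$m$-measure $1$ and has $\mu\cc$-measure $0$. If $\mu\cc$ has an atom, Proposition
\ref{holes} applied to $\mu\cc$ yields a nonempty open subset of $M$ which is not
charged by $\mu\ccc=\mu$.
\end{proof}

\section{The Entropic Measure}

We return to general $M$. For $\beta>0$ let $\mathbb{Q}^\beta$ be the
Dirichlet--Ferguson process with intensity $\beta m$ \cite{Fe73}. By \cite{Se94}
it is the law of
\begin{equation}\label{stick}
\sum_{k=1}^\infty t_k\prod_{i<k}(1-t_i)\cdot\delta_{x_k},
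\end{equation}
where all $x_k$ and $t_k$ are independent, $x_k$ has law $m$, and $t_k$ has law
$\mathrm{Beta}(1,\beta)$. By Theorem \ref{theorem}, $\Conj$ is a homeomorphism of
$\cP$. So Sturm's \emph{entropic measure}
$$\mathbb{P}^\beta:=\Conj_*\mathbb{Q}^\beta$$
is a well-defined Borel probability measure on $\cP$. Proposition \ref{equation}
describes it without reference to potentials: it is the law of the unique solution
$\mu$ of \eqref{main} when $\nu$ is the random measure \eqref{stick}.

\begin{corollary}[{\cite[Corollary 6.2]{St09}}]
If $M\subset\R^n$ is convex, then $\mathbb{P}^\beta$-almost every $\mu$ is atomless
and supported by a compact $m$-null set.
\end{corollary}

\begin{proof}
Almost surely, the weights in \eqref{stick} are positive and the points $x_k$ are
dense in $M$. Thus both parts of Corollary \ref{support} apply.
\end{proof}

\end{document}
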